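\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,footskip=1.5em]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{The fast robber analogue of Meyniel's conjecture is false}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the game of cops and robbers with a robber of speed $s$, there are connected $n$-vertex graphs on which $\Omega(n^{s/(s+1)})$ cops are needed. Mehrabian conjectured that $O(n^{s/(s+1)})$ cops always suffice; for $s=1$, this is Meyniel's conjecture. We disprove Mehrabian's conjecture for every $s\ge2$ by constructing connected $n$-vertex graphs that require $n^{s/(s+1)+\varepsilon}$ cops, where $\varepsilon=\varepsilon(s)>0$.
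\end{abstract}

\maketitle

\section{Introduction}
\emph{Cops and Robbers} is a pursuit game that goes back to Nowakowski and Winkler~\cite{NW} and to Quilliot~\cite{Qu}. One player puts some cops on the vertices of a finite graph, possibly several on the same vertex, and the other player then picks a vertex for the robber. The players take turns, beginning with the cops, and in a turn each of the player's pieces either stays put or moves to a neighbouring vertex. Both players see everything. The cops win if one of them ever shares a vertex with the robber, and the \emph{cop number} of the graph is the least number of cops who can force this.

The central problem about this game is Meyniel's conjecture that every connected $n$-vertex graph has cop number $O(\sqrt n)$; see~\cite{Fr,BB}. For many years the best upper bound was of the form $n^{1-o(1)}$~\cite{LP,SS}. Recently, Erde~\cite{Er} proved a bound of $O(n^{3/4}\log n)$, which he reports was also obtained by Geneson.

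Our subject is the version of the game, due to Fomin, Golovach, Kratochv\'{\i}l, Nisse and Suchan~\cite{FGKNS}, in which the robber has \emph{speed} $s\in\N$: in one turn he may travel along up to $s$ edges, provided that he meets no cop on the way. Speed matters even on very simple graphs. Two cops catch a robber of speed one on any square grid, but Nisse and Suchan~\cite{NS} showed that no bounded number is enough at speed two. Their lower bound was strengthened for large speeds by Balister, Bollob\'as, Narayanan and Shaw~\cite{BBNS}, and Gillott~\cite{Gi} then obtained a polynomial lower bound at speed two.

For general graphs, let $f_s(n)$ denote the largest cop number of a connected $n$-vertex graph when the robber has speed $s$. Frieze, Krivelevich and Loh~\cite{FKL} showed that $f_s(n)=o(n)$, and that $f_s(n)=\Omega(n^{(s-3)/(s-2)})$ for $s\ge3$. Mehrabian~\cite{Me} improved the lower bound for small $s$ and proposed the following generalisation of Meyniel's conjecture.

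\begin{conjecture}\label{c:meh}
For every fixed $s\in\N$, we have $f_s(n)=\Theta(n^{s/(s+1)})$.
\end{conjecture}

Alon and Mehrabian~\cite{AM} proved the conjectured lower bound for every $s$, and as far as we know, their bound has not been improved since. We show that Conjecture~\ref{c:meh} predicts the wrong exponent whenever the robber is faster than the cops.

\begin{theorem}\label{t:main}
For every integer $s\ge2$, there is an $\varepsilon>0$ such that
\[ f_s(n)\ge n^{s/(s+1)+\varepsilon}\]
for all sufficiently large $n\in\N$.
\end{theorem}

The constants in the proof are chosen for convenience, and the resulting $\varepsilon$ is very small. The argument relies on the robber outrunning the cops, so it has no bearing on Meyniel's conjecture itself.

Section~\ref{s:proof} contains an outline of the argument, followed by the proof of Theorem~\ref{t:main}. Some remaining problems are discussed in Section~\ref{s:end}.

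\section{Proof of the main result}\label{s:proof}
Our graphs are modified butterfly networks. The robber's strategy works on a hierarchy of scales, an idea that we take from~\cite{BBNS} and from the work on the angel problem~\cite{BL,Ku} on which that paper builds.

Fix $s\ge2$, and set
\begin{gather*}
L=100s^3,\qquad K=5L^2,\qquad D=L(L-1)+K(L-2),\qquad u=2LK,\\
r=(s+2)L,\qquad a=3(s+1),\qquad \eta=1/(600D),\qquad \tau=6\eta.
\end{gather*}
We write $C$ for a positive constant that depends only on $s$ and may change from line to line. Let $q$ be a power of $s+1$ that is sufficiently large in terms of $s$, and put $P=q^L$, $\lambda_j=P^j$ and $h=\lambda_L$.

We begin with an informal outline. Imagine a graph whose vertices lie in layers along a line, each vertex recording the values of some digits. Each digit is born at one point of the line and dies at a later one, and whoever enters the interval between these points may choose its value. The robber runs to the right, choosing values at random. A cop coming from the right to meet him at a point $z$ must set each digit as he passes the point where it dies. He knows the correct value only if the robber has already passed the point where it is born, which happens when $z$ lies in the last $1/(s+1)$ of the digit's life. The other digits, which we call young, must be guessed. Hence, if a layer has $W$ vertices, it takes about $W^{s/(s+1)}$ cops to block one place. (Sending a cop backwards along the robber's likely route is also the idea behind the upper bound in~\cite{Er}.)

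The length of such a graph is wasted, since all the cops can aim at the same place. We shall force them to block almost every place. The length then enters the cop number with an exponent close to $1$, which is more than Conjecture~\ref{c:meh} permits. To do this, we allow the robber to postpone his choice of a few digits for a short time. A postponed digit stays young slightly longer, and the benefit is felt at one particular place further on, determined by its lifetime. Digits with many different lifetimes are born together, so the robber can direct many small benefits at one crowded place. A cop, on the other hand, can exploit only the few postponements available near the meeting point.

The difficulty is that the cops can create crowds on every scale, and can do so late, by betting on digits that are not yet born. The robber therefore chooses his values privately, somewhat in advance, works out which intervals will be crowded, and protects each of them using digits with lifetimes on the same scale as the interval. We shall have to check that this behaviour tells the cops little about his values. All this beats the conjectured bound by a constant factor, and a product of many copies of the graph, on different length scales, turns this into a power of $n$.

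\subsection{The construction}
We first choose some irregular lifetimes, which will let the robber resolve clashes between different scales.

\begin{proposition}\label{p:exp}
There are $P$-periodic functions $k_1,\dots,k_K\colon\Z\to\Z\cap[2P,3P)$ such that the maps $x\mapsto x+sk_l(x)$ and $x\mapsto x+(s+1)k_l(x)$ are bijections of $\Z$, and the permutations $\pi_l$ of $\Z/P\Z$ induced by $x\mapsto x+sk_l(x)$ satisfy
\[\Big|\bigcup_{l=1}^K\pi_l^{-1}(V)\Big|\ge L^2|V|\]
for every $V\subset\Z/P\Z$ with $|V|\le P/K$.
\end{proposition}
\begin{proof}
Hall, Puder and Sawin~\cite[Corollary 1.3]{HPS} proved that every finite connected $K$-regular bipartite multigraph has, for each $m\in\N$, an $m$-fold covering whose new eigenvalues all have modulus at most $2\sqrt{K-1}$. Such a covering is again connected. Start with two vertices joined by $K$ edges, and take such $(s+1)$-fold coverings repeatedly until there are $P$ vertices on each side. Label each side of the $i$th graph by $\Z/(s+1)^i\Z$ so that the covering maps are the reduction maps. The edges above the $l$th original edge define a permutation $\pi_l$ of $\Z/P\Z$, and whenever $(s+1)^i\le P$, the residue of $\pi_l(x)$ modulo $(s+1)^i$ depends only on that of $x$.

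Expansion follows from the usual argument of Tanner~\cite{Ta}. If $f(x)$ is the number of $l$ with $\pi_l(x)\in V$, then $\sum f(x)=K|V|$ and
\[\sum f(x)^2\le K^2|V|^2/P+4K|V|\le5K|V|.\]
By the Cauchy--Schwarz inequality, the support of $f$ has size at least $K|V|/5=L^2|V|$.

As $s$ is coprime to $P$, we may define $k_l(x)\in[2P,3P)$ by $x+sk_l(x)\equiv\pi_l(x)\pmod P$. The residue of $k_l(x)$ modulo $(s+1)^i$ again depends only on that of $x$. So if $x$ and $x'$ agree modulo $(s+1)^i$ but not modulo $(s+1)^{i+1}\le P$, then $x+(s+1)k_l(x)$ and $x'+(s+1)k_l(x')$ differ modulo $(s+1)^{i+1}$. Thus both of our maps are bijections modulo $P$, and hence, by periodicity, bijections of $\Z$.
\end{proof}

Let $U$ be a positive multiple of $2400sD$. A \emph{channel} consists of a \emph{level} $j$, an \emph{offset} $\varphi\in(0,1)$ and a function $k\colon\Z\to\N$. For each $b\in\Z$, the channel has one \emph{digit} $d$, with level $j$, \emph{index} $b$ and \emph{target} $b+sk(b)$. This digit \emph{is born}, \emph{matures} and \emph{dies} at the points
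\[\beta(d)=b-\varphi,\qquad \mu(d)=\beta(d)+sk(b),\qquad\delta(d)=\beta(d)+(s+1)k(b).\]
It is \emph{young} between $\beta(d)$ and $\mu(d)$, and \emph{alive} between $\beta(d)$ and $\delta(d)$. We use the following channels.
\begin{enumerate}
\item For $1\le j\le L-1$, there are $L$ \emph{main} channels of level $j$, with $k(b)=5\lambda_j$.
\item For $2\le j\le L-1$, there are $K$ \emph{spare} channels of level $j$, the $l$th of which has $k(b)=\lambda_{j-1}k_l(\lfloor b/\lambda_{j-1}\rfloor)$.
\item There are $32D$ \emph{top} channels of level $L$, with $k(b)=5h$.
\end{enumerate}
The $D$ main and spare channels are called \emph{ordinary}, and receive the offsets $i/D-1/(2U)$ for $1\le i\le D$, in any order. The top channels receive the offsets $i/(32D)-1/(2U)$ for $1\le i\le32D$.

In every channel, $k$ is $h$-periodic, and at each point of $\Z-\varphi$ exactly one digit is born, one matures and one dies. Away from these points, the numbers of young and of alive digits in the channel are therefore constant. By averaging, they are $s$ and $s+1$ times the mean of $k$. Thus there is a number $y$, independent of $U$, such that at each multiple of $1/U$, exactly $y$ digits are young and $(s+1)y/s$ are alive.

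For $n\in\Z$, a \emph{lane over $n$} is a set of at most $r$ ordinary digits of index $n-a$. We now define an infinite graph $G_U$, with one \emph{layer} of vertices at \emph{position} $i/U$ for each $i\in\Z$. A vertex of this layer consists of a value in $\{0,\dots,q-1\}$ for each digit alive at $i/U$, together with a lane over $n$ if $n<i/U<n+1$. Two vertices in consecutive layers are adjacent if they have the same lane (when both have one) and agree on every digit alive in both layers. There is one exception: on the edges from position $n+1/2$ to the next layer, the digits belonging to the lane may change. We call these edges the \emph{switch} of the lane. Each layer has at most $2^Dq^{(s+1)y/s}$ vertices.

We treat edges as intervals of length $1/U$, so that births and deaths occur at midpoints of edges, and we locate switches at their midpoints too. The switch of a lane containing $d$ lies between $\beta(d)+a$ and $\beta(d)+a+2$, and switches of different lanes are at least $1/2$ apart along any walk.

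The robber will start at position $0$ and run to the right at full speed. We let each round last $s/U$ units of time, during which all pieces move at constant speed. Thus the robber is at position $t$ at time $t$, and the cops have speed at most $1/s$. The cops choose their moves at the start of a round, knowing the robber's walk up to that time.

For $1\le j\le L$, a \emph{$j$-block} is an interval $I=[i\lambda_j,(i+1)\lambda_j)$ with $i\in\Z$, and its \emph{notice time} is
\[t(I)=\min I-8s\lambda_j.\]
A \emph{checkpoint} is a non-negative multiple of $\eta$; every checkpoint is the start of a round.

Consider the following auxiliary game on $G_U$, in which there is no capturing or blocking. For each $L$-block $I$ with $t(I)\ge0$, an opponent places at most $N$ new cops anywhere at time $t(I)$, and moves them from then on. We say that these cops are \emph{assigned} to $I$. A cop is \emph{close} at a checkpoint $z$ if he is assigned to the $L$-block containing $z$ and, at time $z$, is within $\tau U$ edges of the robber. The heart of the proof is the following lemma.

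\begin{lemma}\label{l:main}
There is a number $\Gamma\ge q^yP^{L-40s^2-1}/C$, independent of $U$ and $N$, such that the robber has a strategy in the auxiliary game, running to the right at full speed, under which at most $N/\Gamma$ cops are close at each checkpoint.
\end{lemma}

The opponent can win this game only by doing so at some finite time, so the game is determined~\cite{GS}. It therefore suffices to fix a deterministic strategy for the opponent and find one walk for the robber that defeats it. We fix such a strategy for the next three subsections.

\subsection{Delaying digits}
A \emph{marking} is a set of \emph{marked} blocks, each of level less than $L$ and with non-negative notice time, such that every $(j+1)$-block contains at most $P/u$ marked $j$-blocks. We write $\nu_j(z)$ for the number of marked blocks of level at least $j$ that contain $z$.

\begin{proposition}\label{p:delay}
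There is a rule that associates with each marking a set of \emph{delayed} ordinary digits of positive index, such that
\begin{enumerate}[\upshape(i)]
\item at most $r$ delayed digits have any given index,
\item each integer $n$ is the target of at least $L\nu_1(n)$ delayed digits, and
\item whether a digit of index $b$ is delayed depends only on the marks of the $j$-blocks $I$ with $t(I)\le b-2\lambda_j$, for $1\le j<L$.
\end{enumerate}
\end{proposition}
\begin{proof}
Say that level $j$ \emph{claims} the index $b$ if $b+5s\lambda_j$ lies in a marked $j$-block. If $b$ is claimed, we delay the $L$ digits of index $b$ in the main channels of the lowest level that claims it.

To compensate the higher levels, for each marked $j$-block $I$ and each $j<i<L$, we place a \emph{debt} on the $j$-block $I+5s(\lambda_i-\lambda_j)$. To pay a debt is to delay, for each integer $n$ in the indebted block, $L$ further digits with target $n$, taken from the spare channels of level $j+1$. If all debts are paid, then (ii) holds. Indeed, if $n$ lies in a marked $i$-block, then level $i$ claims $n-5s\lambda_i$. Either it is the lowest level to do so, or some level $j<i$ also claims this index, in which case $n$ lies in a block with a debt for the pair $(i,j)$.

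We pay the debts on the $j$-blocks separately in each $(j+1)$-block $J$. Each translate $J-5s(\lambda_i-\lambda_j)$ meets at most two $(j+1)$-blocks. So at most $2LP/u=P/K$ of the $j$-blocks in $J$ have debts, and each has at most $L$ debts. Number the $j$-blocks by the integers in the natural way. In the $l$th spare channel of level $j+1$, the digits with indices in block $x$ have as their targets the integers in block $x+sk_l(x)$. By Proposition~\ref{p:exp} and Hall's theorem, we may choose $L^2$ channels $l$ for each indebted block $v$ in $J$ so that the residues $\pi_l^{-1}(v)$ are distinct over all chosen pairs $(v,l)$. Make such a choice, depending only on the debts in $J$, and for each chosen pair, delay the digits of channel $l$ with targets in $v$. This pays all the debts in $J$.

A block $x$ of indices is used at most once for each $J$. As $2sP\le sk_l(x)<3sP$, it is used for at most $s+1$ blocks $J$. Hence at most $L+(s+1)L=r$ digits of any index are delayed.

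For main channels, (iii) is immediate. A digit of index $b$ in a spare channel can be delayed on behalf of $J$ only if $\min J\le b+3s\lambda_{j+1}$. The debts in $J$ come from $j$-blocks that start before $\min J-(5s-2)\lambda_{j+1}\le b-2\lambda_{j+1}$, which proves (iii). Since marked blocks have non-negative notice times, it also follows that only digits of positive index are delayed.
\end{proof}

A marking and a value $x_d$ for each digit $d$ together specify a walk for the robber. Over each $n$, he takes the lane consisting of the delayed digits of index $n-a$. If $d$ is not delayed, he gives it the value $x_d$ at its birth. If $d$ is delayed, he gives it the value $0$ at its birth and changes this to $x_d$ at the switch. We write $\rho(d)$ for the time at which $x_d$ is thus \emph{revealed}.

The \emph{history up to time $t$} consists of the values revealed before time $t$ and, for each $j$, the marks of the $j$-blocks with notice time at most $t-\lambda_j$. By Proposition~\ref{p:delay}(iii), it determines which of the digits born by time $t$ are delayed. As the opponent's strategy is fixed, it also determines the walks of the cops up to time $t$.

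\subsection{Threats}
We next show that a close cop must have guessed many digits correctly. A cop \emph{touches} a digit $d$ whenever he gets to choose its value. This happens when he is placed at a vertex where $d$ is alive, crosses $\beta(d)$ to the right, crosses $\delta(d)$ to the left, or crosses the switch of a lane containing $d$.

A top digit born at time $t$ dies at the position
\[F(t)=t+5(s+1)h,\]
which we call the \emph{front}. The front has speed $1$, so it overtakes every cop. Given a cop $c$, we write $p(t)$ for his position at time $t$, and $T$ for the first time at which $p(T)\le F(T)$. This may be the time at which he is placed.

A \emph{threat} is a tuple $\xi=(c,z,\sigma,A,B)$, where $z$ is a checkpoint, $c$ is a cop assigned to the $L$-block containing $z$, and
\begin{itemize}
\item $\sigma$ is a multiple of $\tau$ in $[0,2h]$,
\item $A$ is a set of ordinary digits born in $(z-\sigma/2-a-2,\,z-\sigma/2)$, and
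\item $B$ is a set of ordinary digits with target $\lfloor z\rfloor$.
\end{itemize}
Informally, $\sigma$ measures how much time the cop has to spare, $A$ contains the digits affected by switches near $z$, and $B$ contains the digits delayed for the sake of $z$. We set
\[\Delta=z-5sh-T,\qquad\Delta^*=\min\{\max\{\Delta,0\},h\},\qquad e=\frac{7\sigma}{12}+\frac{\Delta^*}{32}-3\tau,\]
and note that $e<2h$. If $\Delta<-\tau$, we put $w(\xi)=0$ and $Y(\xi)=\emptyset$. Otherwise, we put $w(\xi)=q^{-\sigma-\Delta^*}$ and let $Y(\xi)$ consist of the following digits born before $z-\sigma/2$:
\begin{itemize}
\item the ordinary digits $d\notin A$ such that $\mu(d)>z+\tau$ or $d\in B$, and
\item the top digits $d$ born after $T$ such that $\mu(d)>z-e$.
\end{itemize}
All these digits are alive at $z$. For $d\in Y(\xi)$, let
\begin{equation}\label{e:g}
g(d)=z+s\tau-s(\delta(d)-z)=\beta(d)+(s+1)(z-\mu(d))+s\tau .
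\end{equation}
This is the last time at which a cop can be at $\delta(d)$ and still reach position $z$ by time $z+s\tau$. We call a touch of $d$ by $c$ \emph{early} if it takes place at $\delta(d)$ no later than $\min\{g(d),\rho(d)\}$, or if it takes place anywhere no later than $\beta(d)-h/3$. The \emph{guess} for $d$ is the value chosen at the last early touch, or $0$ if there is none. Finally, let $Y_j(\xi)$ be the set of digits of level $j$ in $Y(\xi)$, and put
\[M_j(\xi)=\prod_{d\in Y_j(\xi)}q\cdot\mathbf 1\{\text{the guess for $d$ is }x_d\}.\]

Each $d\in Y_j(\xi)$ satisfies $\delta(d)\ge z+\lambda_j$ and hence $g(d)\le z-\lambda_j$. This gives the following observation.
\begin{enumerate}
\item[(D)] The set $Y_j(\xi)$ and the guesses for its digits are determined by the history up to time $z-\lambda_j/3$, and $w(\xi)$ is determined by the history up to time $z-h/3$.
\end{enumerate}

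\begin{proposition}\label{p:threat}
If the cop $c$ is close at the checkpoint $z$, then there is a threat $\xi=(c,z,\sigma,A,B)$ such that
\[w(\xi)P^{-\nu_1(z)}\prod_{j=1}^LM_j(\xi)\ge q^yP^{-40s^2}.\]
\end{proposition}
\begin{proof}
Replace the walk of $c$ after time $z$ by one that brings him, at time $z+s\tau$, to the vertex that the robber occupied at time $z$. By (D), this affects no guesses. The function
\[\psi(t)=(z+s\tau-t)/s+z-p(t)\]
is non-increasing and satisfies $0\le\psi(t)\le2(z+s\tau-t)/s$. Let $t_1=z-h$, and let $\sigma$ be $\psi(t_1)$ rounded up to a multiple of $\tau$, so that $0\le\sigma\le2h$. For $t\ge t_1$, we have $2(z-p(t))\le\psi(t)\le\sigma$. Hence the cop does not go to the left of $z-\sigma/2$ after time $t_1$.

Let $B$ be the set of delayed digits with target $\lfloor z\rfloor$, so that $|B|\ge L\nu_1(z)$. Let $A$ be the set of ordinary digits born before $z-\sigma/2$ that either are not revealed by time $z$, or lie in a lane whose switch the cop crosses after time $t_1$. These digits are born after $z-\sigma/2-a-2$, so $\xi=(c,z,\sigma,A,B)$ is a threat. The switches in question lie to the left of $z+a+2$. Once $t\ge t_1$ and $p(t)\le z+a+2$, the inequality $\psi(t)\le\sigma$ shows that the rest of the walk has length at most $\sigma+a+2$. So there are at most $2(\sigma+a+2)+1$ such lanes. The digits born but not revealed by time $z$ have at most $a+3$ different indices. Thus
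\begin{equation}\label{e:A}
|A|\le r(2\sigma+3a+8).
\end{equation}

At time $t=z-5sh+\tau$, we have $p(t)\le z+(z+s\tau-t)/s\le F(t)$, so $\Delta\ge-\tau$. We also claim that $e\le\Delta$. If $T$ is the time at which $c$ is placed, then $\Delta\ge3sh>e$. Otherwise $p(T)=F(T)$, and so
\[\sigma\le\psi(T)+\tau=(1+1/s)\Delta+2\tau\le\tfrac32\max\{\Delta,0\}+2\tau.\]
This gives $e\le\max\{\Delta,0\}-\tau\le\Delta$. Consequently, every top digit with $\mu(d)>z-e$ is born after $T$.

Next, we show that every touch of a digit $d\in Y(\xi)$ is early. The cop is placed by time $z-8sh$, while $\beta(d)\ge z-(5s+2)h$, so a touch on placement is early. A touch at $\beta(d)$ or at a switch takes place by time $t_1$, since $\beta(d)<z-\sigma/2$ and $d\notin A$. If $\beta(d)\ge z-2h/3$, then $t_1\le\beta(d)-h/3$. If not, such a touch takes place by time
\[z+s\tau-s(z-\beta(d)-a-2)\le\beta(d)-2h/3+s(a+3)\le\beta(d)-h/3.\]
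In both cases it is early.

A touch at $\delta(d)$ takes place at some time $t\le g(d)$, and it remains to check that $t\le\rho(d)$. If $d$ is ordinary and $\mu(d)>z+\tau$, then $g(d)<\beta(d)$ by~\eqref{e:g}. If $d\in B$, then $z-\mu(d)<2$, so $g(d)<\beta(d)+a<\rho(d)$. Suppose then that $d$ is a top digit and that $t>\beta(d)$. Write $v=z-\mu(d)$, so that
\[v<e,\qquad\beta(d)=z-v-5sh,\qquad\delta(d)=z-v+5h.\]
As $t\le g(d)\le t_1$, we have $s(\delta(d)-p(t_1))\le t_1-\beta(d)$. This rearranges to $(s+1)v\ge s(\psi(t_1)-\tau)$, whence
\[v\ge2\sigma/3-2\tau.\]
Also, $p(t)=F(\beta(d))\le F(t)$, so $T\le t$. Since $p(T)\le F(T)$ and $\delta(d)-F(T)=\beta(d)-T=\Delta-v$, we have
\[s(\Delta-v)\le t-T\le g(d)-T=\Delta+sv+s\tau.\]
Thus $v\ge(s-1)\Delta/(2s)-\tau/2$. Moreover, $\beta(d)<g(d)$ gives $v\ge-\tau$. As $s\ge2$, these two bounds show that
\[v\ge\Delta^*/4-\tau.\]
Averaging our two displayed lower bounds for $v$ with weights $7/8$ and $1/8$ gives $v>e$, which is a contradiction.

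The guess for each $d\in Y(\xi)$ is therefore the value that $d$ has at the end of the cop's walk. This is the robber's value at time $z$, which is $x_d$ because $d\notin A$. Hence $\prod_jM_j(\xi)=q^{|Y(\xi)|}$.

Finally, we count the digits in $Y(\xi)$. Of the $y$ digits that are young at $z$, exactly $32D\cdot5sh$ are top digits. The top digits in $Y(\xi)$ are those born in $(z-e-5sh,\,z-\sigma/2)$, and their number is at least
\[32D(5sh+e-\sigma/2)-1\ge32D\cdot5sh+\tfrac83D\sigma+D\Delta^*-2.\]
To obtain the ordinary digits in $Y(\xi)$, start from those that are young at $z$ and add the digits of $B$, none of which is young at $z$. Then remove the digits of $A$, those born in $[z-\sigma/2,z)$ and those maturing in $(z,z+\tau]$. The last two groups contain at most $D(\sigma/2+\tau)+1\le D\sigma/2+2$ digits in all. Using~\eqref{e:A} and the inequality $D\ge2r$, we obtain
\begin{align*}
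|Y(\xi)|&\ge y+|B|+\sigma+\Delta^*-r(3a+8)-4\\
&\ge y+L\nu_1(z)+\sigma+\Delta^*-40s^2L.
\end{align*}
Since $P=q^L$, the proposition follows.
\end{proof}

\subsection{Choosing the values and the marks}
For a block $I$ of any level and $1\le j\le L$, let
\[W_j(I)=\sum_{\xi}w(\xi)P^{-\nu_j(z)}\prod_{i=j}^LM_i(\xi),\]
where the sum is over all threats $\xi$ whose checkpoint $z$ lies in $I$. By Proposition~\ref{p:threat}, our task is to make $W_1(I)$ small for every $1$-block $I$.

Let $\theta_1,\dots,\theta_L$ be thresholds, to be specified later. For $j<L$, the marks of the $j$-blocks with non-negative notice time are decided from left to right. A $j$-block $I$ is \emph{eligible} if marking it would leave at most $P/u$ marked $j$-blocks in its $(j+1)$-block. Our \emph{marking rule} is to mark $I$ if and only if it is eligible and
\[W_{j+1}(I)>u\theta_{j+1}\lambda_j.\]

We now fix the order in which all choices are made. The \emph{record} of a $j$-block $E=[t,t+\lambda_j)$ with $t\ge0$ consists of the following, in this order:
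\begin{enumerate}
\item if $j<L$, the mark of the $j$-block with notice time $t$;
\item the values of the digits of level $j$ with indices in $E+\lambda_j$;
\item if $j>1$, the records of the $(j-1)$-blocks in $E$, from left to right.
\end{enumerate}
Digits of level $j$ with index less than $\lambda_j$ get the value $0$. The records of the $L$-blocks, from left to right, then list all the remaining values and marks. The \emph{input} to $E$ is the part of this list that precedes the record of $E$. It includes the history up to time $t$ and, for every level $i$, the values of all digits of level $i$ with index less than $t+\lambda_i$.

By induction on $j$, we define two probability distributions $\cR_j$ and $\cQ_j$ for the record of $E$, given any input whose marks form a marking. Call $H=t+24s\lambda_j$ the \emph{horizon} of $E$. Both distributions will have the following property.
\begin{enumerate}
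\item[(H)] For each $i>j$, the distribution depends on the values and marks of level $i$ only through the values of digits born before $H$ and the marks of blocks with notice time at most $H-\lambda_i$.
\end{enumerate}
As $P$ is large, all of these values and marks belong to the input.

Under $\cR_j$, the mark is given by the marking rule, the values are independent and uniform, and the records of the $(j-1)$-blocks are drawn one after another from $\cQ_{j-1}$.

A \emph{run} from $E$ consists of drawing the records of $8s+1$ consecutive $j$-blocks, beginning with $E$, from $\cR_j$. We check that a run needs nothing from the levels above $j$ beyond what (H) allows for $E$. The marks decided in the run concern blocks that end before $H$, and the $(j-1)$-blocks in the run have horizons before $H$. For a threat with $z<H$ and a level $i>j$, we have $z-\lambda_i/3\le t$. So by (D), both $w(\xi)$ and $M_i(\xi)$ are determined by the history up to time $t$ and the values of digits of level $i$ born before $z$. The $i$-block containing $z$ has notice time less than $H-\lambda_i$, and the history up to time $H$ also involves only values and marks of level $i$ that (H) allows. Thus the run is well defined, and it determines $W_j(I)$ for each of its $8s+1$ blocks $I$.

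For each such block $I$, let $X_E(I)$ be the expectation of $W_j(I)$ in a run from $E$. Call the record of $E$ \emph{good} if, for each of these blocks, the conditional expectation of $W_j(I)$ given this record is at most $(16s+2)X_E(I)$. By Markov's inequality, the record is good with probability at least $1/2$. We define $\cQ_j$ to be $\cR_j$ conditioned on the record being good. Then $\cQ_j\le2\cR_j$ pointwise, and both distributions satisfy (H). This completes the definition.

Both the marks and the conditioning depend on values that have not yet been revealed, so they leak information to the cops. The next proposition shows that this costs only a constant factor. For a $j$-block $I$ with $j<L$, let $W^-(I)=W_{j+1}(I)/P$ if $I$ is marked, and $W^-(I)=W_{j+1}(I)$ otherwise. For an $L$-block $I$, let $W^-(I)=N$.

\begin{proposition}\label{p:leak}
Let $I$ be a $j$-block with $t(I)\ge0$, and let $E$ be the $j$-block starting at $t(I)$. For every input to $E$, we have $X_E(I)\le CW^-(I)$, where $C$ does not depend on the thresholds.
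\end{proposition}
\begin{proof}
Consider a run from $E$. Its marks of level $j$ are determined by the input, and its values of level $j$ are independent and uniform. If $\xi$ is a threat with $z\in I$, then every digit in $Y_j(\xi)$ is born after $z-(5s+2)\lambda_j\ge t(I)+\lambda_j$, so its value is drawn in the run.

We compare the run with a \emph{modified run}, in which some blocks of level less than $j$ are declared \emph{exposed} when their turn comes. The record of an unexposed $i$-block is drawn from $\cQ_i$ as before. For an exposed block, there is no conditioning. Its mark is decided by a fair coin if the block to be marked is eligible, and otherwise that block is left unmarked. Its values are independent and uniform, and the blocks of the next level down inside it are treated in the same way, each being either exposed or unexposed. Each exposed block costs a factor of at most $2$ for the conditioning and $2$ for the coin. So if there are never more than $C$ exposed blocks, then every outcome is at most $4^C$ times as likely in the run as in the modified run.

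Suppose first that $j<L$. For each threat $\xi$ with $z\in I$, the factor $w(\xi)P^{-\nu_j(z)}\prod_{i>j}M_i(\xi)$ is determined by the input, and these factors sum to $W^-(I)$. It is therefore enough to show that $\E M_j(\xi)\le C$ for a fixed threat $\xi$. The set $Y_j(\xi)$ is also determined by the input. Declare an $i$-block starting at time $t$ to be exposed if some $d\in Y_j(\xi)$ satisfies
\[\beta(d)<t+24s\lambda_i\qquad\text{and}\qquad g(d)>t.\]
By~\eqref{e:g}, such a digit has $z-2<\mu(d)<z+24\lambda_i$ and $g(d)<\beta(d)+a$. Hence $t$ is within $C\lambda_i$ of $z-sk$, where $k=\delta(d)-\mu(d)$. As $i<j$, the targets of these digits lie in a bounded number of $(j-1)$-blocks. Digits of one channel with targets in the same $(j-1)$-block have the same $k$, so only $C$ values of $k$ occur. Thus at most $C$ blocks are exposed. Since $24s\lambda_i\le h/3$, we also have the following property.
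\begin{enumerate}
\item[($*$)] If $d\in Y_j(\xi)$ is born before the horizon of an unexposed block, then $d$ has no early touch after the start of that block.
\end{enumerate}

Now generate the modified run in order of time, but draw each value $x_d$ of level $j$ only when it is first needed. By (H), this is either at the start of an unexposed block whose horizon exceeds $\beta(d)$, or at the moment $\rho(d)$ at which it is revealed. Let $d\in Y_j(\xi)$. In the first case by ($*$), and in the second by the definition of an early touch, the guess for $d$ is determined by what has already been drawn. Each factor of $M_j(\xi)$ therefore has conditional expectation $1$ when its value is drawn. So $M_j(\xi)$ has expectation $1$ in the modified run, and at most $C$ in the original run, as required.

Suppose now that $j=L$. Here we treat all the threats of one cop $c$ assigned to $I$ together. Declare an $i$-block starting at time $t$ to be exposed if
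\[|p(t)-F(t)|\le48s\lambda_i.\]
The difference $p(t)-F(t)$ decreases at a rate between $1/2$ and $3/2$, so again at most $C$ blocks are exposed.

Property ($*$) holds for every threat of $c$. Indeed, let an unexposed $i$-block start at time $t$, and let $d$ be a top digit born before its horizon. As $\beta(d)-h/3\le t$, an early touch after time $t$ would have to take place at $\delta(d)$, by time $\beta(d)$. But then $\delta(d)=F(\beta(d))$ is within $24s\lambda_i$ of $F(t)$, and the cop is too far away to get there in time. Furthermore, if $t<T$, then $T\ge t+32s\lambda_i$, so the horizon of the block is before $T$.

Draw the values of level $L$ only when needed, as before. By the last observation, for each threat $\xi$ of $c$, both $w(\xi)$ and $Y_L(\xi)$ are known at time $T$, before the value of any digit in $Y_L(\xi)$ is drawn. Hence $w(\xi)M_L(\xi)$ and $w(\xi)$ have the same expectation in the modified run.

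It remains to bound the sum of $w(\xi)$ over the threats of $c$. Given $z$ and $\sigma$, there are at most $C$ pairs $(A,B)$, and the sum of $q^{-\sigma}$ over all $\sigma$ is at most $C$. As $T$ does not depend on $z$, the sum of $q^{-\Delta^*}$ over the checkpoints $z\in I$ with $\Delta\ge-\tau$ is at most
\[7+\sum_{i\ge0}2^{-i\eta}+(h/\eta)q^{-h}\le C.\]
So each of the at most $N$ cops assigned to $I$ contributes at most $C$ to $X_E(I)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:main}]
Draw the records of the $L$-blocks one after another from $\cQ_L$. The records of all blocks, at all levels, are then good. Let $I$ be a $j$-block with $t(I)\ge0$. As $E$ moves through the $8s+1$ blocks from the one starting at $t(I)$ up to $I$, each record increases the conditional expectation of $W_j(I)$ by a factor of at most $16s+2$. By Proposition~\ref{p:leak}, there is therefore a constant $C_0$, depending only on $s$, such that
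\begin{equation}\label{e:step}
W_j(I)\le C_0W^-(I).
\end{equation}
This also holds if $t(I)<0$, since no cops are then assigned to the $L$-block containing $I$.

Set $\theta_L=C_0N/h$ and $\theta_j=C_0u\theta_{j+1}$ for $j<L$. We claim that $W_j(I)\le\theta_j\lambda_j$ for every $j$-block $I$. For $j=L$, this is~\eqref{e:step}. Suppose that it holds for a $(j+1)$-block $J$. Then at most $P/u$ of the $j$-blocks $I\subset J$ satisfy $W_{j+1}(I)>u\theta_{j+1}\lambda_j$, so all of these are eligible and are marked. For a marked block, we have
\[W^-(I)\le W_{j+1}(J)/P\le\theta_{j+1}\lambda_j.\]
Thus $W^-(I)\le u\theta_{j+1}\lambda_j$ for every $j$-block $I\subset J$, and the claim follows from~\eqref{e:step}.

In particular, $W_1(I)\le CNP^{1-L}$ for every $1$-block $I$. By Proposition~\ref{p:threat}, at most $CNq^{-y}P^{40s^2+1-L}$ cops are close at any checkpoint.
\end{proof}

\subsection{The product}
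To deduce the theorem, we apply Lemma~\ref{l:main} on many length scales at once. The cops who are close on one scale become the assigned cops on the next scale down.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $R=(8s+1)h/\eta$ and $\Lambda=2^DRq^{(s+1)y/s}$. Then $\Lambda^{s/(s+1)}\le Cq^yP^{sL/(s+1)}$. Since $L/(s+1)>40s^2+2$, we may fix $q$ so large that
\begin{equation}\label{e:gain}
\Gamma>\Lambda^{s/(s+1)}.
\end{equation}

For $\ell\ge0$, put $U_\ell=2400sDR^\ell$ and $\omega_\ell=\eta U_\ell=4sR^\ell$. Given $m\in\N$, form a layered graph $\widetilde G$ as follows. A vertex of its $i$th layer consists of one vertex from the $i$th layer of each of $G_{U_0},\dots,G_{U_{m-1}}$, and two vertices in consecutive layers are adjacent if they are adjacent in every coordinate. This graph is connected: from any vertex, we may walk to the right, choosing empty lanes and zero values, until we reach the path on which all lanes are empty and all values are zero.

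Since $\omega_m$ is a multiple of $hU_\ell$ for every $\ell<m$, translation by $13\omega_m$ layers is an automorphism of $\widetilde G$. Let $G$ be the quotient graph. It is connected, is covered by $\widetilde G$, and has at most $52s\Lambda^m$ vertices. We claim that the robber can evade $N$ cops on $G$ whenever $N<\Gamma^m$.

The robber plays in $\widetilde G$, against all the lifts of the cops. He runs to the right at full speed from layer $0$, and we now measure time by the number of his layer. Until time $3\omega_m$, he only imagines this run, with the cops standing at their initial vertices. He begins the real game at the vertex that he has reached by then.

For a multiple $t$ of $\omega_m$, let $S_m(t)$ be the set of lifted cops within $6\omega_m$ layers of the robber at time $t$, so that $|S_m(t)|\le N$. For each $\ell<m$, the robber follows the strategy of Lemma~\ref{l:main} in the coordinate $G_{U_\ell}$, with $N\Gamma^{\ell+1-m}$ in place of $N$, against the projections of the following cops. To an $L$-block with non-negative notice time, he assigns the cops in $S_{\ell+1}(t')$, where $t'$ is the last multiple of $\omega_{\ell+1}$ not after the notice time. The checkpoints of this game are the multiples $t$ of $\omega_\ell$, and we let $S_\ell(t)$ be the set of cops who are close at $t$. Thus $S_\ell(t)$ consists of the assigned cops whose projections are within $\tau U_\ell=6\omega_\ell$ edges of the robber's. By downward induction, $|S_\ell(t)|\le N\Gamma^{\ell-m}$. In particular, every set $S_0(t)$ is empty.

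Suppose that the robber is caught or blocked in the round starting at time $t^*\ge3\omega_m$. Then some lifted cop $c$ is within $s+1$ edges of him at time $t^*$. Let $t_0$ be the last multiple of $\omega_0$ not after $t^*$. Given $t_\ell$, let $t_{\ell+1}$ be the time $t'$ associated above with the $L$-block containing $t_\ell$. The notice time of this block is at least $t_\ell-(8s+1)hU_\ell=t_\ell-\omega_{\ell+1}$, so $t_\ell-t_{\ell+1}\le2\omega_{\ell+1}$. By induction, $t^*-t_\ell\le3\omega_\ell$, and all these notice times are non-negative. At time $t_\ell$, the distance from $c$ to the robber is therefore at most
\[s+1+3(1+1/s)\omega_\ell\le6\omega_\ell,\]
both in $\widetilde G$ and in each coordinate. It follows in turn that $c$ belongs to $S_m(t_m),S_{m-1}(t_{m-1}),\dots,S_0(t_0)$. This contradiction proves the claim.

Finally, given a large $n$, choose the largest $m$ with $52s\Lambda^m\le n$, and attach a path to one vertex of $G$ to obtain a connected $n$-vertex graph. The robber still evades fewer than $\Gamma^m$ cops, by staying in $G$ and treating any cop on the path as if he stood at the vertex of attachment. Hence
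\[f_s(n)\ge\Gamma^m=\Omega\big(n^{\log\Gamma/\log\Lambda}\big),\]
and the exponent exceeds $s/(s+1)$ by~\eqref{e:gain}.
\end{proof}

\section{Conclusion}\label{s:end}
Theorem~\ref{t:main} shows that $s/(s+1)$ is not the right exponent for any $s\ge2$, but we have not determined what is. Our construction is wasteful: each factor of the product uses more than $P^L$ digits in order to gain a factor of less than $P^L$. It would be very interesting to find the value of
\[\limsup_{n\to\infty}\frac{\log f_s(n)}{\log n},\]
even for $s=2$, or to find a construction that beats $n^{2/3}$ at this speed by a substantial margin.

The assumption that $s\ge2$ is essential to our argument. A cop who is as fast as the robber is never overtaken by the front. Indeed, he could run alongside the robber in one of our graphs, copying each value as it is revealed. It remains quite possible that Meyniel's conjecture is the one case of Conjecture~\ref{c:meh} that is true.

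\begin{thebibliography}{99}

\bibitem{AM}
N.~Alon and A.~Mehrabian, \emph{On a generalization of Meyniel's conjecture on the Cops and Robbers game}, Electron. J. Combin. \textbf{18} (2011), Paper 19.

\bibitem{BB}
W.~Baird and A.~Bonato, \emph{Meyniel's conjecture on the cop number: a survey}, J. Comb. \textbf{3} (2012), 225--238.

\bibitem{BBNS}
P.~Balister, B.~Bollob\'as, B.~Narayanan, and A.~Shaw, \emph{Catching a fast robber on the grid}, J. Combin. Theory Ser. A \textbf{152} (2017), 341--352.

\bibitem{BL}
B.~Bollob\'as and I.~Leader, \emph{The angel and the devil in three dimensions}, J. Combin. Theory Ser. A \textbf{113} (2006), 176--184.

\bibitem{Er}
J.~Erde, \emph{A proof of the weak Meyniel conjecture}, Preprint, arXiv:2611.36721.

\bibitem{FGKNS}
F.~V. Fomin, P.~A. Golovach, J.~Kratochv\'{\i}l, N.~Nisse, and K.~Suchan, \emph{Pursuing a fast robber on a graph}, Theoret. Comput. Sci. \textbf{411} (2010), 1167--1181.

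\bibitem{Fr}
P.~Frankl, \emph{Cops and robbers in graphs with large girth and Cayley graphs}, Discrete Appl. Math. \textbf{17} (1987), 301--305.

\bibitem{FKL}
A.~Frieze, M.~Krivelevich, and P.~Loh, \emph{Variations on cops and robbers}, J. Graph Theory \textbf{69} (2012), 383--402.

\bibitem{GS}
D.~Gale and F.~M. Stewart, \emph{Infinite games with perfect information}, Contributions to the Theory of Games II, Ann. of Math. Stud., vol.~28, Princeton University Press, 1953, pp.~245--266.

\bibitem{Gi}
B.~Gillott, \emph{A covering pursuit game}, Preprint, arXiv:2504.14265.

\bibitem{HPS}
C.~Hall, D.~Puder, and W.~F. Sawin, \emph{Ramanujan coverings of graphs}, Adv. Math. \textbf{323} (2018), 367--410.

\bibitem{Ku}
M.~Kutz, \emph{Conway's angel in three dimensions}, Theoret. Comput. Sci. \textbf{349} (2005), 443--451.

\bibitem{LP}
L.~Lu and X.~Peng, \emph{On Meyniel's conjecture of the cop number}, J. Graph Theory \textbf{71} (2012), 192--205.

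\bibitem{Me}
A.~Mehrabian, \emph{Lower bounds for the cop number when the robber is fast}, Combin. Probab. Comput. \textbf{20} (2011), 617--621.

\bibitem{NS}
N.~Nisse and K.~Suchan, \emph{Fast robber in planar graphs}, Graph-Theoretic Concepts in Computer Science, Lecture Notes in Computer Science, vol.~5344, Springer, 2008, pp.~312--323.

\bibitem{NW}
R.~Nowakowski and P.~Winkler, \emph{Vertex-to-vertex pursuit in a graph}, Discrete Math. \textbf{43} (1983), 235--239.

\bibitem{Qu}
A.~Quilliot, \emph{Jeux et pointes fixes sur les graphes}, Ph.D. thesis, Universit\'e de Paris VI, 1978.

\bibitem{SS}
A.~Scott and B.~Sudakov, \emph{A bound for the cops and robbers problem}, SIAM J. Discrete Math. \textbf{25} (2011), 1438--1442.

\bibitem{Ta}
R.~M. Tanner, \emph{Explicit concentrators from generalized $N$-gons}, SIAM J. Algebraic Discrete Methods \textbf{5} (1984), 287--293.

\end{thebibliography}

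\end{document}
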